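\documentclass[a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{The factor two is optimal for coloring minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every proper minor-closed class, a $k$-colorable graph can be colored by $2k$ colors in polynomial time.
We prove that not a single color can be saved in general: for every $k\ge 5$ there exists $t$ such that
it is NP-hard to distinguish $k$-colorable $K_t$-minor-free graphs from those of chromatic number at least $2k$.
Hence, unless $\mathrm{P}=\mathrm{NP}$, the $2$-approximation algorithm of Demaine, Hajiaghayi and Kawarabayashi is optimal.
The best previous lower bound on the factor was $4/3$.
We also show that the factor two remains optimal for graphs without short odd cycles. In particular, this settles
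the question of Dvo\v{r}\'ak and Kawarabayashi on additive approximation for triangle-free graphs.
The proofs are elementary and do not use the PCP theorem.
\end{abstract}

\section{Introduction}

The chromatic number of a planar graph is NP-hard to compute~\cite{gjs}, but by the Four Color Theorem~\cite{ah},
it can be determined up to an error of one. Graphs on other surfaces behave almost as well.
Thomassen~\cite{thomassen} proved that only finitely many $6$-critical graphs embed in any fixed surface $\Sigma$.
For every $k\ge 5$, the $k$-colorability of graphs embedded in $\Sigma$ can be tested in polynomial time, and thus
their chromatic number can be determined up to an error of two, no matter how complicated $\Sigma$ is.
Dvo\v{r}\'ak and Kawarabayashi~\cite{dklist} gave polynomial-time algorithms for coloring embedded graphs from lists of size five
(or three, if the girth is at least five), which even allow a precolored subgraph with a bounded number of components.

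Graphs in any proper minor-closed class are built from nearly embedded graphs by clique-sums, and it is natural to ask how much of this theory
carries over to them. Dvo\v{r}\'ak and Thomas~\cite{dt} extended the approach of~\cite{dklist} to sufficiently connected
graphs with an excluded minor, but the number of colors they need grows with the minor. The basic result whose guarantee does not
depend on the class is the following.

\begin{theorem}[DeVos et al.~\cite{devos}, Demaine et al.~\cite{dhk}]\label{thm-two}
For every $t$, there exists a polynomial-time algorithm that colors any $K_t$-minor-free graph $G$ by at most $2\chi(G)$ colors.
\end{theorem}

The algorithm splits $V(G)$ into two parts inducing subgraphs of bounded tree-width, and colors the parts optimally using disjoint sets of colors.
This looks wasteful, and Thomas conjectured (see~\cite{dkadd}) that, as on surfaces, an additive error independent of the class can be achieved.
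Dvo\v{r}\'ak and Kawarabayashi~\cite{dkadd} refuted the conjecture, by showing that for $K_{4k+1}$-minor-free graphs it is NP-hard to distinguish
$\chi(G)\le 3k$ from $\chi(G)\ge 4k$. This placed the optimal factor between $4/3$, the value for planar graphs, and $2$.
To our knowledge, neither bound has been improved since.

Our main result is that Theorem~\ref{thm-two} cannot be improved even by one color.

\begin{theorem}\label{thm-main}
For every integer $k\ge 5$, there exists an integer $t$ such that for $K_t$-minor-free graphs $G$, it is NP-hard to distinguish
$\chi(G)\le k$ from $\chi(G)\ge 2k$. For $k\in\{3,4\}$, the same holds with $2k-1$ in place of $2k$.
\end{theorem}

Thus, if $\mathrm{P}\neq\mathrm{NP}$ and $k\ge 5$, then $k$-colorable graphs can be colored by $m$ colors in polynomial time
in every proper minor-closed class if and only if $m\ge 2k$. The hard instances are clique-sums of planar graphs with boundedly many apex vertices;
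neither other surfaces nor vortices are needed.

On surfaces, forbidding short cycles makes coloring easier. In minor-closed classes this is true for $4$-cycles,
and more generally for complete bipartite subgraphs.

\begin{theorem}[Dvo\v{r}\'ak and Kawarabayashi~\cite{dkadd}]\label{thm-kab}
For all positive integers $a\le b$ and $t$, there exists a polynomial-time algorithm that, given a $K_t$-minor-free graph $G$ with no $K_{a,b}$ subgraph,
returns an integer between $\chi(G)$ and $\chi(G)+a+4$.
\end{theorem}

In the same paper, they proved that no factor smaller than $4/3$ is possible for graphs of clique number three,
and asked whether an additive error independent of the class can be achieved for triangle-free graphs. We show that it cannot.
In fact, forbidding short odd cycles saves at most two colors.

\begin{theorem}\label{thm-odd}
For all integers $k,\ell\ge 3$, there exists an integer $t$ such that for $K_t$-minor-free graphs $G$ with no odd cycle of length at most $\ell$,
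it is NP-hard to distinguish $\chi(G)\le k$ from $\chi(G)\ge 2k-2$.
\end{theorem}

Together, Theorems~\ref{thm-two}, \ref{thm-kab} and \ref{thm-odd} give a dichotomy for graphs not containing a fixed graph $H$ as a subgraph.
If $H$ is bipartite, then their chromatic number can be approximated in every proper minor-closed class with an additive error depending only on $H$.
If $H$ is not bipartite and $\mathrm{P}\neq\mathrm{NP}$, then the best factor valid in all these classes is exactly two,
even when an additive error depending on $H$ is allowed as well.

For unrestricted graphs, Brakensiek and Guruswami~\cite{bg} proved that it is NP-hard to color a $k$-colorable graph by $2k-2$ colors,
and Barto et al.~\cite{bbko} improved this to $2k-1$. Much larger gaps are now known~\cite{kowz}, and a recent preprint~\cite{openai} obtains
every constant number of colors for $k=3$. By Theorem~\ref{thm-two}, these larger gaps have no analogue in minor-closed classes.

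Following~\cite{bg,bbko}, we use categorical powers of $K_k$ as gadgets. A coloring of such a power by few colors singles out one of its coordinates,
and the coordinate encodes the values of some variables. Usually, the consistency of two gadgets is enforced by many edges between them, but this creates large clique minors.
Instead, we arrange the gadgets according to a planar formula, as Dvo\v{r}\'ak and Thomas~\cite{dt} did for exact coloring.
Apart from a bounded set of apex vertices common to all of them, the gadgets then share only one vertex per variable.
The difficulty is that with many spare colors, the color of one vertex need not carry any information about the coordinate.
To overcome it, we let each gadget serve as the set of apex vertices for a new copy of the whole construction, and iterate;
this recursion is modeled on the tree-like product of~\cite{dkadd}. If the formula is unsatisfiable, then
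the information must be lost on every level of some branch of the recursion. We prove that this is impossible when the depth is a sufficiently large constant.

In Section~\ref{sec-powers}, we describe the colorings of powers of $K_k$ by fewer than $2k$ colors. In Section~\ref{sec-decode},
we deduce that in the union of an infinite chain of such powers, there are always vertices whose colors do reveal the coordinate.
The reduction and the proofs of Theorems~\ref{thm-main} and~\ref{thm-odd} are given in Section~\ref{sec-red}.

\section{Colorings of powers of cliques}\label{sec-powers}

Throughout the paper, $k\ge 3$ is an integer and $[k]=\{1,\ldots,k\}$. For a finite set $\Omega$ of \emph{coordinates}, let $K_k^\Omega$ be the graph whose vertices are
the functions $\Omega\to[k]$, with $x$ adjacent to $y$ (written $x\sim y$) if $x(\omega)\neq y(\omega)$ for every $\omega\in\Omega$.
When $\Omega=\emptyset$, the only vertex is adjacent to itself. We often use the fact that \emph{any $k-1$ vertices of $K_k^\Omega$ have a common neighbor}.

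A \emph{labeling} of a graph is an arbitrary assignment of colors to its vertices. Labelings $\varphi$ and $\psi$ are \emph{compatible} if
$\varphi(x)\neq\psi(y)$ whenever $x\sim y$. A \emph{coloring} is a labeling compatible with itself, that is, a proper one.
A vertex \emph{sees} a color $c$ in $\varphi$ if it has a neighbor $y$ with $\varphi(y)=c$. The labeling is \emph{degenerate} if some color is seen by all vertices.
Note that colorings are non-degenerate.

For $\alpha\in\Omega$ and $a\in[k]$, the set $S(\alpha,a)=\{x:x(\alpha)=a\}$ is a \emph{slice} of $\alpha$. Given a labeling, we say that a color $c$
\begin{itemize}
\item \emph{dominates} a slice if every vertex outside of the slice sees $c$, and
\item is \emph{confined} to a slice if no vertex outside of the slice has color $c$.
\end{itemize}
If $\varphi$ and $\psi$ are compatible and $c$ dominates a slice in $\varphi$, then $c$ is confined to this slice in $\psi$.
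In a non-degenerate labeling, no color dominates two slices of the same coordinate. The \emph{rank} of a coordinate is the number of its slices that are dominated by some color.
The aim of this section is to find a coordinate of rank at least $k-1$.

Having fixed a coordinate $\alpha$, we write the vertices as pairs $(a,y)$, where $a\in[k]$ and $y$ is a vertex of $K_k^{\Omega\setminus\{\alpha\}}$.
The set $\{(a,y):a\in[k]\}$ is the \emph{$\alpha$-line over $y$}. It is \emph{rainbow} if its vertices have pairwise distinct colors.
Otherwise, we choose a color appearing on it at least twice and denote it by $p(y)$. Observe that
\begin{equation}\label{eq-rep}
\text{if $y'\sim y$, then every vertex of the $\alpha$-line over $y'$ sees $p(y)$.}
\end{equation}
In particular, in a coloring, $p(y)$ does not appear on the line over $y'$. This immediately gives the following.

\begin{lemma}\label{lemma-drop}
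Let $\varphi$ be a labeling of $K_k^\Omega$ with no rainbow $\alpha$-line, so that $p$ is a labeling of $K_k^{\Omega\setminus\{\alpha\}}$.
Then each vertex $(a,y)$ sees in $\varphi$ all colors that $y$ sees in $p$. Consequently, the rank of any coordinate other than $\alpha$ in $\varphi$ is at least its rank in $p$.
If $\varphi$ is non-degenerate, then so is $p$, and if $\varphi$ is a coloring, then so is $p$.
\end{lemma}

Hence, a non-degenerate labeling always behaves as if it had a rainbow line.

\begin{lemma}\label{lemma-line}
For every non-degenerate labeling of $K_k^\Omega$, there exist a coordinate $\beta$, a vertex $y$ of $K_k^{\Omega\setminus\{\beta\}}$ and distinct colors $c_1$, \ldots, $c_k$
such that for all $y'\sim y$ and all distinct $a,b\in[k]$, the vertex $(a,y')$ sees $c_b$.
\end{lemma}
\begin{proof}
We use induction on $|\Omega|$. Since the labeling is non-degenerate, there exists a coordinate $\alpha\in\Omega$. If the $\alpha$-line over some vertex $y$ is rainbow, then let $\beta=\alpha$
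and let $c_b$ be the color of $(b,y)$. Otherwise, apply the induction hypothesis to the labeling $p$ from Lemma~\ref{lemma-drop}, and give the resulting vertex $y$ an arbitrary value at $\alpha$.
\end{proof}

Next, we consider pairs of compatible labelings.

\begin{lemma}\label{lemma-pair}
Let $\varphi$ and $\psi$ be compatible labelings of $K_k^\Omega$ by colors from a set of size $m\le 2k-3$.
\begin{itemize}
\item[(a)] If $\varphi$ is non-degenerate, then some coordinate has rank $k$ in $\psi$.
\item[(b)] If both $\varphi$ and $\psi$ are non-degenerate, then some coordinate has at least $2k-m$ slices each of which is dominated by the same color in $\varphi$ and in $\psi$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Apply Lemma~\ref{lemma-line} to $\varphi$, obtaining $\beta$, $y$ and $c_1$, \ldots, $c_k$. Suppose that $S(\beta,a)$ is not dominated in $\psi$.
For each of the at most $k-2$ colors $c\notin\{c_b:b\neq a\}$, choose a vertex $(a_c,y_c)$ with $a_c\neq a$ that does not see $c$ in $\psi$.
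Let $y'$ be a common neighbor of $y$ and all the vertices $y_c$. The vertex $(a,y')$ sees in $\varphi$ all colors $c_b$ with $b\neq a$, and thus $c=\psi(a,y')$ is not one of them.
However, then $(a_c,y_c)$ sees $c$ in $\psi$, which is a contradiction.

(b) By (a), there exist a coordinate $\beta'$ of rank $k$ in $\varphi$ and a coordinate $\beta$ of rank $k$ in $\psi$. Choose a dominating color for each of their slices.
This gives two sets of $k$ colors, which have at least $2k-m$ elements in common. Suppose that $c$ dominates $S(\beta',a)$ in $\varphi$ and $S(\beta,b)$ in $\psi$.
Then $c$ is confined to $S(\beta',a)$ in $\psi$, and since slices are independent sets, no vertex of $S(\beta',a)$ sees $c$ in $\psi$.
Therefore, $S(\beta',a)\subseteq S(\beta,b)$, which is only possible if $\beta'=\beta$ and $a=b$. The claim follows.
\end{proof}

By Lemma~\ref{lemma-drop}, it suffices to study colorings with rainbow lines in all directions. Let $\alpha$ and $\beta$ be distinct coordinates and let $R=\Omega\setminus\{\alpha,\beta\}$.
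We write a vertex $x$ as a triple $(x(\alpha),x(\beta),x|_R)$. An $\alpha$-line $\{(i,b,u):i\in[k]\}$ and a $\beta$-line $\{(a,j,w):j\in[k]\}$ are \emph{skew} if $u\sim w$ in $K_k^R$.
This is always the case when $R=\emptyset$.

\begin{lemma}\label{lemma-skew}
Let $f$ be a coloring of $K_k^\Omega$ in which a rainbow $\alpha$-line is skew to a rainbow $\beta$-line.
\begin{itemize}
\item[(a)] The coloring $f$ uses at least $2k-1$ colors.
\item[(b)] If $k\ge 5$ and $f$ uses exactly $2k-1$ colors, then $\alpha$ or $\beta$ has rank at least $k-2$.
\end{itemize}
\end{lemma}
\begin{proof}
By permuting the values at $\alpha$ and at $\beta$, we can assume that the lines are $\{(i,k,u):i\in[k]\}$ and $\{(k,j,w):j\in[k]\}$.
For $i,j\in[k-1]$, let $\lambda_i=f(i,k,u)$ and $\mu_j=f(k,j,w)$. Since $(i,k,u)\sim(k,j,w)$, these are $2k-2$ distinct colors; call them \emph{old}.
A \emph{cell} is a vertex $(i,j,z)$ such that $i,j\in[k-1]$ and $z$ is a common neighbor of $u$ and $w$. This cell sees all old colors other than $\lambda_i$ and $\mu_j$.
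It also sees $f(k,k,u)$ and $f(k,k,w)$. One of the following cases occurs.
\begin{enumerate}
\item At least one of the colors $f(k,k,u)$ and $f(k,k,w)$ is not old.
\item We have $f(k,k,u)=\mu_{j_0}$ and $f(k,k,w)=\lambda_{i_0}$ for some $i_0,j_0\in[k-1]$. Then every cell $(i_0,j_0,z)$ sees all old colors.
\end{enumerate}
This proves (a). To prove (b), let $\nu$ be the only color that is not old. Recall that any four vertices of $K_k^R$ now have a common neighbor.
In the first case, no cell has color $\nu$, and we let $r_i=\lambda_i$ and $s_j=\mu_j$ for all $i,j\in[k-1]$. In the second case, we use the same definition, except that
$r_{i_0}=s_{j_0}=\nu$. In this case no cell has color $\lambda_{i_0}$ or $\mu_{j_0}$. Moreover, all cells $(i_0,j_0,z)$ have color $\nu$, and thus each cell $(i,j,z')$ with $i\neq i_0$ and $j\neq j_0$ sees $\nu$.
Hence, in both cases,
\begin{equation}\label{eq-cell}
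\text{every cell $(i,j,z)$ has color $r_i$ or $s_j$.}
\end{equation}
Furthermore, the colors $\lambda_1,\ldots,\lambda_{k-1},s_1,\ldots,s_{k-1}$ are distinct. Let $\rho$ be the remaining color.

Let $I$ be the set of all $i\in[k-1]$ such that $r_i$ does not dominate $S(\alpha,i)$, and let $J$ be the set of all $j\in[k-1]$ such that $s_j$ does not dominate $S(\beta,j)$.
We can assume that $|I|,|J|\ge 2$, as otherwise (b) holds. For $i\in I$, choose a vertex $x_i\notin S(\alpha,i)$ that does not see $r_i$.
For $j\in J$, choose a vertex $y_j\notin S(\beta,j)$ that does not see $s_j$.

Consider a pair $(i,j)\in I\times J$, and let $z$ be a common neighbor of $u$, $w$, $x_i|_R$ and $y_j|_R$. By~(\ref{eq-cell}), the cell $(i,j,z)$ is not adjacent to both $x_i$ and $y_j$.
Therefore, $x_i(\beta)=j$ or $y_j(\alpha)=i$; we say that the pair is \emph{covered} by $x_i$ or by $y_j$, respectively.
Each $x_i$ and each $y_j$ covers at most one pair, and thus $|I||J|\le|I|+|J|$. It follows that $|I|=|J|=2$, each $x_i$ and each $y_j$ covers a pair, and no pair is covered twice.
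Since $k-3$ of the slices $S(\alpha,1)$, \ldots, $S(\alpha,k-1)$ are known to be dominated, it suffices to prove that $\rho$ dominates $S(\alpha,k)$.

We claim that for every $j\in[k-1]$, each vertex $(k,j',z')$ with $j'\neq j$ sees $s_j$. This is clear if $j\notin J$. If $j\in J$, then let $(i,j)$ be the pair covered by $y_j$, and
note that $x_i(\beta)\neq j$. Let $z$ be a common neighbor of $u$, $w$, $x_i|_R$ and $z'$. The cell $(i,j,z)$ is adjacent to $x_i$, and so it has color $s_j$ by~(\ref{eq-cell}).
It is also adjacent to $(k,j',z')$, as required.

Now, consider any vertex $(k,j,z)$ such that $j\in J$ and $z$ is a common neighbor of $u$ and $y_j|_R$. It sees $\lambda_1$, \ldots, $\lambda_{k-1}$, and by the claim, it sees
all the colors $s_1$, \ldots, $s_{k-1}$ other than $s_j$. Since $y_j(\alpha)\in I$, it is adjacent to $y_j$, and thus it does not have color $s_j$. Consequently, its color is $\rho$.
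As $|J|=2$, every vertex outside of $S(\alpha,k)$ has a neighbor of this form. Hence, $\rho$ dominates $S(\alpha,k)$.
\end{proof}

Greenwell and Lov\'asz~\cite{gl} proved that every $k$-coloring of $K_k^\Omega$ depends on only one coordinate, and Brakensiek and Guruswami~\cite{bg} based their hardness result on
a weaker property of this kind for colorings by $2k-2$ colors. We need the following form of it, for which we give a proof.

\begin{theorem}\label{thm-rankk}
In every coloring of $K_k^\Omega$ by at most $2k-2$ colors, some coordinate has rank $k$.
\end{theorem}
\begin{proof}
We use induction on $|\Omega|$; the case $|\Omega|=1$ is trivial. Let $f$ be the coloring and let $\alpha$ and $\beta$ be distinct coordinates.
By Lemma~\ref{lemma-drop}, we can assume that there exist both a rainbow $\alpha$-line and a rainbow $\beta$-line. We derive a contradiction.
Let $Y=K_k^{\Omega\setminus\{\alpha\}}$, and call a vertex of $Y$ \emph{good} if the $\alpha$-line over it is rainbow.

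Suppose that $q_1,\ldots,q_k$ is a clique in $Y$ and $q_1$ is good. By~(\ref{eq-rep}), the colors $p(q_j)$ for the vertices $q_j$ that are not good are distinct, and they do not appear
on the line over $q_1$. There are at most $k-2$ such colors. Hence, a $k$-clique of $Y$ that contains a good vertex contains at least two.

We claim that every $k$-clique of $Y$ contains a good vertex. In each coordinate, the values of the vertices of a $k$-clique form a permutation of $[k]$.
Thus, any $k$-clique can be transformed into any other by repeatedly exchanging the values of two of its vertices in one coordinate.
If the claim is false, then there exist a clique $q_1,\ldots,q_k$ with $q_1$ good and a coordinate $\omega$ such that exchanging $q_1(\omega)$ with $q_2(\omega)$ gives a clique with no good vertex.
Let $q_{ij}$ denote the vertex that agrees with $q_j$ at $\omega$ and with $q_i$ elsewhere. We have $q_{ii}=q_i$, and $q_{ij}\sim q_{i'j'}$ whenever $i\neq i'$ and $j\neq j'$.
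The new clique is $q_{12},q_{21},q_3,\ldots,q_k$.

Name the colors so that $f(a,q_1)=a$ for $a\in[k]$; the other colors are then $p(q_3)$, \ldots, $p(q_k)$. By~(\ref{eq-rep}), $s=p(q_{12})$ and $s'=p(q_{21})$ are distinct elements of $[k]$.
The vertex $q_{23}$ is adjacent to $q_1$, $q_{12}$ and $q_4,\ldots,q_k$. Therefore, $(s,q_{23})$ sees the colors in $[k]\setminus\{s\}$, the color $s$, and the colors $p(q_4)$, \ldots, $p(q_k)$, and so
its color is $p(q_3)$. Similarly, $q_{32}$ is adjacent to $q_1$, $q_{21}$ and $q_4,\ldots,q_k$, and thus $(s',q_{32})$ also has color $p(q_3)$. However, $(s,q_{23})\sim(s',q_{32})$. This proves the claim.

Let $\{(a,j,w):j\in[k]\}$ be a rainbow $\beta$-line, and consider a $k$-clique of $Y$ containing $(1,w)$. It has two good vertices, and thus $(1,w)$ has a good neighbor $(b,u)$.
The $\alpha$-line over $(b,u)$ is skew to the $\beta$-line, contrary to Lemma~\ref{lemma-skew}(a).
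\end{proof}

We are ready to prove the main result of this section.

\begin{theorem}\label{thm-rank}
If $k\ge 5$, then in every coloring of $K_k^\Omega$ by at most $2k-1$ colors, some coordinate has rank at least $k-1$.
\end{theorem}
\begin{proof}
Let $f$ be the coloring. As before, by induction and Lemma~\ref{lemma-drop}, we can assume that for distinct coordinates $\alpha$ and $\beta$, there exist a rainbow $\alpha$-line $L$ over a vertex $y$
and a rainbow $\beta$-line $M=\{(a,j,w):j\in[k]\}$.

First, we show that some coordinate $\gamma$ has rank at least $k-2$. By Lemma~\ref{lemma-skew}, we can assume that no $\alpha$-line skew to $M$ is rainbow.
For each $\omega\in\Omega\setminus\{\alpha\}$, choose a set $A_\omega\subseteq[k]$ of size $k-2$ that avoids $y(\omega)$ and, if $\omega\neq\beta$, also $w(\omega)$.
The product $A$ of these sets induces a copy of $K_{k-2}^{\Omega\setminus\{\alpha\}}$. The $\alpha$-lines over the vertices of $A$ are skew to $M$, and thus $p$ is defined on $A$.
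By~(\ref{eq-rep}), $p$ is a coloring of $A$, and it uses none of the colors of $L$, because all vertices of $A$ are adjacent to $y$.
Hence, it uses at most $k-1\le 2(k-2)-2$ colors. By Theorem~\ref{thm-rankk} applied with $k-2\ge 3$ in place of $k$, some coordinate $\gamma$ has rank $k-2$ in this coloring.

Let $b\in A_\gamma$, let $c$ be a color dominating the corresponding slice of $A$, and let $z$ be any vertex of $K_k^{\Omega\setminus\{\alpha\}}$ with $z(\gamma)\neq b$.
Replace each value $z(\omega)\notin A_\omega$ by an element of $A_\omega$, chosen different from $b$ if $\omega=\gamma$. The resulting vertex has a neighbor $z'\in A$ with $p(z')=c$,
and $z'$ is also a neighbor of $z$. By~(\ref{eq-rep}), all vertices of the line over $z$ see $c$ in $f$. Therefore, $c$ dominates $S(\gamma,b)$ in $f$, and $\gamma$ has rank at least $k-2$ in $f$.

We can now assume that the rank of $\gamma$ is exactly $k-2$ and that $S(\gamma,1)$ and $S(\gamma,2)$ are the slices that are not dominated.
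Write the vertices as pairs with respect to $\gamma$, and let $\varphi(z)=f(1,z)$ and $\psi(z)=f(2,z)$. These are compatible labelings of $K_k^{\Omega\setminus\{\gamma\}}$.
They are non-degenerate, since a color seen by all vertices in $\varphi$ or in $\psi$ would dominate $S(\gamma,1)$ or $S(\gamma,2)$ in $f$.
They avoid the $k-2$ distinct colors that dominate the other slices of $\gamma$, and thus their colors belong to a set of size $k+1\le 2k-3$.
By Lemma~\ref{lemma-pair}(b), some coordinate has $k-1$ slices each of which is dominated by the same color in $\varphi$ and in $\psi$.
If $z$ sees a color in both $\varphi$ and $\psi$, then every vertex $(a,z)$ sees it in $f$. Hence, this coordinate has rank at least $k-1$ in $f$.
\end{proof}

\section{Decoding}\label{sec-decode}

Let $\Omega_d=[3]^d$ for $d\ge 0$, and let $\Omega_\infty$ be the set of all infinite sequences $\omega=(\omega_1,\omega_2,\ldots)$ of elements of $[3]$.
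Let $X_d$ be the set of functions $\Omega_\infty\to[k]$ that depend only on the first $d$ terms of the sequence, and let $X=\bigcup_{d\ge 0}X_d$.
We view $X$ as a graph, with $x\sim y$ if $x(\omega)\neq y(\omega)$ for all $\omega\in\Omega_\infty$. Thus, $X_0\subset X_1\subset\ldots$, and we identify $X_d$ with $K_k^{\Omega_d}$.
Any $k-1$ vertices of $X$ have a common neighbor. The slices $S(\alpha,a)\subset X$ for $\alpha\in\Omega_\infty$, and the colors confined to them, are defined as before.

A \emph{mixture} of vertices $g_0,g_1\in X$ is a vertex $x\in X$ such that $x(\omega)\in\{g_0(\omega),g_1(\omega)\}$ for all $\omega\in\Omega_\infty$.
A labeling $\varphi\colon X\to[m]$ is \emph{decodable} if there exist $g_0,g_1\in X$, a sequence $\alpha\in\Omega_\infty$ with $g_0(\alpha)\neq g_1(\alpha)$,
and a function $\delta\colon[m]\to\{0,1\}$ such that
$$x(\alpha)=g_{\delta(\varphi(x))}(\alpha)\quad\text{for every mixture $x$ of $g_0$ and $g_1$.}$$
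In other words, the color of a mixture determines its value at $\alpha$. To prove decodability, we choose $g_0$ and $g_1$ so that no mixture can receive an ambiguous color.

\begin{lemma}\label{lemma-crit}
Let $\varphi,\psi\colon X\to[m]$ be compatible labelings, let $\alpha\in\Omega_\infty$ and let $i,j\in[k]$ be distinct. Suppose that there exists $z\in X$ such that
for every color $c$ used by $\varphi$ on both $S(\alpha,i)$ and $S(\alpha,j)$, the vertex $z$ has a neighbor $h_c$ with $\psi(h_c)=c$ and $h_c(\alpha)\notin\{i,j\}$.
Then $\varphi$ is decodable.
\end{lemma}
\begin{proof}
Choose $d$ so that all the vertices $h_c$ belong to $X_d$, and let $W$ be the set of sequences whose first $d$ terms agree with $\alpha$.
Let $g_0$ and $g_1$ be equal to $i$ and $j$ on $W$, respectively, and let both agree with $z$ outside of $W$. Each $h_c$ is constant on $W$, and so every mixture $x$ of $g_0$ and $g_1$
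is adjacent to all the vertices $h_c$. By compatibility, the color $\varphi(x)$ is used by $\varphi$ on only one of the slices $S(\alpha,i)$ and $S(\alpha,j)$, namely on the one containing $x$.
Hence, we can let $\delta(c)=1$ if $\varphi$ uses $c$ on $S(\alpha,j)$, and $\delta(c)=0$ otherwise.
\end{proof}

Consider a labeling of $X$ or of $X_d$ by colors from $[m]$. A sequence $\alpha\in\Omega_\infty$ is an \emph{$r$-pivot} if there exist distinct colors $c_1,\ldots,c_r\in[m]$ and distinct values $a_1,\ldots,a_r\in[k]$
such that $c_i$ is confined to $S(\alpha,a_i)$ for every $i\in[r]$. We do not require the colors to be used.
In a coloring of $X_d$, any sequence extending a coordinate of rank at least $r$ is an $r$-pivot. The advantage of pivots is that they pass to the limit.

\begin{lemma}\label{lemma-limit}
Let $\varphi\colon X\to[m]$ be a labeling. If the restriction of $\varphi$ to $X_d$ has an $r$-pivot for infinitely many $d$, then $\varphi$ has an $r$-pivot.
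\end{lemma}
\begin{proof}
Let $\alpha^d$ be the pivot for $X_d$. By passing to a subsequence, we can assume that the colors $c_i$ and the values $a_i$ do not depend on $d$, and that the sequences $\alpha^d$ converge termwise to some $\alpha\in\Omega_\infty$.
If $\varphi(x)=c_i$, then for sufficiently large $d$ in the subsequence, we have $x\in X_d$ and $x(\alpha)=x(\alpha^d)=a_i$.
\end{proof}

\begin{lemma}\label{lemma-full}
Every coloring $f\colon X\to[2k-1]$ with a $k$-pivot is decodable.
\end{lemma}
\begin{proof}
Let $\alpha$ be a $k$-pivot, with confined colors $c_1$, \ldots, $c_k$. For each of the $k-1$ other colors $c$, let $V_c=\{x(\alpha):f(x)=c\}$.
Since $\binom{k}{2}>k-1$, some two-element set $\{i,j\}\subseteq[k]$ differs from all the sets $V_c$. If a color $c$ is used on both $S(\alpha,i)$ and $S(\alpha,j)$, then $c\notin\{c_1,\ldots,c_k\}$
and $V_c$ properly contains $\{i,j\}$. Thus, there exists a vertex $h_c$ of color $c$ with $h_c(\alpha)\notin\{i,j\}$. These at most $k-1$ vertices have a common neighbor, and Lemma~\ref{lemma-crit} applies with $\varphi=\psi=f$.
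\end{proof}

Theorem~\ref{thm-rank} only provides a $(k-1)$-pivot. We show that if it cannot be used for decoding, then the remaining $k$ colors have a pivot of their own.

\begin{lemma}\label{lemma-almost}
Every coloring $f\colon X\to[2k-1]$ with a $(k-1)$-pivot is decodable.
\end{lemma}
\begin{proof}
By symmetry, we can assume that distinct colors $c_1$, \ldots, $c_{k-1}$ are confined to $S(\alpha,1)$, \ldots, $S(\alpha,k-1)$, respectively. Let $Q$ be the set of the $k$ other colors.
By Lemma~\ref{lemma-full}, we can assume that no color of $Q$ is confined to $S(\alpha,k)$. Hence, for each $q\in Q$, there exists a vertex $h_q\notin S(\alpha,k)$ of color $q$.
Only the colors of $Q$ can be used on both $S(\alpha,1)$ and $S(\alpha,2)$. By Lemma~\ref{lemma-crit} with $\{i,j\}=\{1,2\}$, we can therefore also assume that
\begin{equation}\label{eq-miss}
\text{no vertex has neighbors in $S(\alpha,k)$ of all colors of $Q$.}
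\end{equation}

Consider any $d$ such that all the vertices $h_q$ belong to $X_d$, and let $\alpha'\in\Omega_d$ be the initial segment of $\alpha$. Write the vertices of $X_d$ as pairs $(a,y)$ with respect to $\alpha'$, where
$y$ is a vertex of $Y=K_k^{\Omega_d\setminus\{\alpha'\}}$. Let $\varphi(y)=f(k,y)$; this is a labeling of $Y$ by colors from $Q$. If $h_q=(a,y)$, then $a\neq k$, and so $y$ does not see $q$ in $\varphi$.
Thus, $\varphi$ is non-degenerate, and by Lemma~\ref{lemma-line}, it uses all colors of $Q$. For each vertex $y$ of $Y$, by~(\ref{eq-miss}) applied to $(1,y)$,
we can choose a color $\psi(y)\in Q$ that $y$ does not see in $\varphi$. The labelings $\varphi$ and $\psi$ are compatible.

Since $|Q|=k\le 2k-3$, Lemma~\ref{lemma-pair}(a) gives a coordinate $\beta\in\Omega_d\setminus\{\alpha'\}$ and colors $q_1,\ldots,q_k\in Q$ such that for each $b\in[k]$, the color $q_b$ dominates the slice $S(\beta,b)$ of $Y$ in $\psi$.
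Hence, $q_b$ is confined to this slice in $\varphi$. As $\varphi$ uses all colors of $Q$, the colors $q_1$, \ldots, $q_k$ are distinct, and thus $\varphi(y)=q_{y(\beta)}$ for every $y$.

It follows that no vertex $(a,y)\in X_d$ with $y(\beta)\neq b$ has color $q_b$ in $f$. Indeed, this is clear if $a=k$, and otherwise the vertex has a neighbor $(k,y')$ with $y'(\beta)=b$, whose color is $q_b$.
Therefore, the restriction of $f$ to $X_d$ has a $k$-pivot. This is true for all sufficiently large $d$, and $f$ is decodable by Lemmas~\ref{lemma-limit} and~\ref{lemma-full}.
\end{proof}

Combining Theorems~\ref{thm-rankk} and~\ref{thm-rank} with Lemmas~\ref{lemma-limit} and~\ref{lemma-almost}, we obtain the following.

\begin{corollary}\label{cor-decode}
If $m=2k-2$, or if $k\ge 5$ and $m=2k-1$, then every coloring $X\to[m]$ is decodable.
\end{corollary}

To avoid short odd cycles, we take a product with an auxiliary graph. For a finite graph $F$ (possibly with loops), let $X\times F$ be the graph with vertex set $X\times V(F)$ in which $(x,u)$ is adjacent to $(y,v)$
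if $x\sim y$ and $uv\in E(F)$. The \emph{layers} of a coloring $f$ of $X\times F$ are the labelings $f_u$ of $X$ defined by $f_u(x)=f(x,u)$, for $u\in V(F)$.

\begin{lemma}\label{lemma-layer}
If $F$ is a simple graph with $\chi(F)>2^{2k-3}$, then every coloring $f$ of $X\times F$ by colors from $[2k-3]$ has a decodable layer.
\end{lemma}
\begin{proof}
By the assumption on $\chi(F)$, there exists an edge $uv$ of $F$ such that $\varphi=f_u$ and $\psi=f_v$ use the same set of colors. These labelings are compatible.
For all sufficiently large $d$, both of them use all these colors already on $X_d$. A vertex of color $c$ in one of the labelings does not see $c$ in the other one, and thus
both restrictions to $X_d$ are non-degenerate. By Lemma~\ref{lemma-pair}(a), the $k$ slices of some coordinate are dominated in the restriction of $\psi$, necessarily by distinct colors.
Hence, the restriction of $\varphi$ has a $k$-pivot. By Lemma~\ref{lemma-limit}, $\varphi$ has a $k$-pivot $\alpha$.

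Apart from the $k$ confined colors, $\varphi$ uses at most $k-3$ colors. For each such color $c$, choose a vertex $h_c$ with $\psi(h_c)=c$. These vertices have a common neighbor, and there exist
distinct $i,j\in[k]$ different from all the values $h_c(\alpha)$. By Lemma~\ref{lemma-crit}, $\varphi$ is decodable.
\end{proof}

\section{The reduction}\label{sec-red}

An instance of \emph{positive planar 1-in-3-SAT} consists of a set of variables and a set of \emph{clauses}, each a triple of distinct variables, such that the bipartite incidence graph between the variables
and the clauses is planar. It is \emph{satisfiable} if the variables can be assigned values $0$ and $1$ so that each clause contains exactly one variable of value $1$.
Deciding whether an instance is satisfiable is NP-complete~\cite{mr}. We can assume that every variable appears in a clause.

\begin{theorem}\label{thm-red}
Let $m\ge k$ be an integer and let $F$ be a finite graph, possibly with loops. Suppose that every coloring of $X\times F$ by colors from $[m]$ has a decodable layer.
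Then there exist an integer $t$ and a polynomial-time algorithm that, given an instance $\Phi$ of positive planar 1-in-3-SAT, constructs a $K_t$-minor-free graph $G$ with a homomorphism to $F$,
such that $\chi(G)\le k$ if $\Phi$ is satisfiable and $\chi(G)>m$ otherwise.
\end{theorem}
\begin{proof}
We start by fixing the depth of the construction, which does not depend on $\Phi$. A \emph{test} is a quadruple $(u,g_0,g_1,\delta)$, where $u\in V(F)$, $g_0$ and $g_1$ are distinct vertices of $X$, and $\delta\colon[m]\to\{0,1\}$.
There are countably many tests. Fix a sequence $T_0$, $T_1$, \ldots\ that contains all of them, such that for every $d$, the test $T_d=(u^d,g_0^d,g_1^d,\delta^d)$ satisfies $g_0^d,g_1^d\in X_d$.
This is possible, since we can postpone any test by inserting tests with $g_0,g_1\in X_0$ before it. For $d\ge 0$ and $i\in[3]$, let
$$e_i^d(\omega)=\begin{cases}g_1^d(\omega)&\text{if $\omega_{d+1}=i$,}\\ g_0^d(\omega)&\text{otherwise.}\end{cases}$$
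Then $e_1^d$, $e_2^d$ and $e_3^d$ are distinct vertices of $X_{d+1}\setminus X_d$, and they are mixtures of $g_0^d$ and $g_1^d$.
A coloring $f$ by colors from $[m]$ whose domain contains $X_{d+1}\times F$ \emph{passes} $T_d$ if there exists exactly one $i\in[3]$ such that $\delta^d(f(e_i^d,u^d))=1$.

Every such coloring $f$ of the whole graph $X\times F$ passes some test. Indeed, suppose that $g_0$, $g_1$, $\alpha$ and $\delta$ show that the layer $f_u$ is decodable, and let $T_d=(u,g_0,g_1,\delta)$.
Then $\delta(f(e_i^d,u))=1$ if and only if $i=\alpha_{d+1}$. Since the graphs $X_D\times F$ are finite, K\H{o}nig's lemma implies that there exists an integer $D\ge 1$ such that
\begin{equation}\label{eq-depth}
\text{every coloring $X_D\times F\to[m]$ passes at least one of $T_0$, \ldots, $T_{D-1}$.}
\end{equation}

Given $\Phi$, we construct for every sequence $\tau$ of $d\le D$ clauses (repetitions allowed) a copy $B_\tau$ of $X_d\times F$. For the empty sequence, we take a copy of $X_0\times F$.
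Suppose that $\tau$ has length $d<D$ and that $B_\tau$ has been constructed. For each variable $\xi$, add a new vertex $v_{\tau,\xi}$. Then, for each clause $C=(\xi_1,\xi_2,\xi_3)$,
let $B_{\tau C}$ be a copy of $X_{d+1}\times F$ in which
\begin{itemize}
\item $B_\tau$ plays the role of $X_d\times F$,
\item $v_{\tau,\xi_i}$ plays the role of $(e_i^d,u^d)$ for $i\in[3]$, and
\item all other vertices are new.
\end{itemize}
Let $G$ be the union of all the graphs $B_\tau$. If $\Phi$ has $n$ clauses, then $G$ has size $O(n^D)$, and it can be constructed in polynomial time.
The second component of a vertex is the same in all the copies that contain it, and this gives a homomorphism from $G$ to $F$.

Let $N=|V(X_D\times F)|$ and $t=N+5$. We show that $G$ is $K_t$-minor-free. Let $P$ be the graph on the variables in which two variables are adjacent if they appear in a common clause.
It is obtained from the incidence graph by replacing the clauses, which have degree three, by triangles, and thus it is planar. For $\tau$ of length less than $D$, let $P_\tau$ consist of the copy of $P$ on the vertices $v_{\tau,\xi}$,
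a clique on $V(B_\tau)$, and all edges between them. Follow the construction of $G$, starting with a clique on the initial copy of $X_0\times F$. In the step for $\tau$, first attach $P_\tau$ along the clique $V(B_\tau)$.
Then, for each clause $C$, attach the complete graph on $V(B_{\tau C})$ along the clique $V(B_\tau)\cup\{v_{\tau,\xi}:\xi\in C\}$.
This expresses a supergraph of $G$ as a clique-sum of graphs that can be made planar by deleting at most $N$ vertices. None of these graphs contains $K_{N+5}$ as a minor, and this property is preserved by clique-sums.

Suppose that $\Phi$ has a satisfying assignment $\sigma$. For a clause $C=(\xi_1,\xi_2,\xi_3)$, let $j(C)$ be the index with $\sigma(\xi_{j(C)})=1$. For $\tau=C_1\ldots C_d$, let $\omega_\tau=(j(C_1),\ldots,j(C_d))\in\Omega_d$.
Give the vertex of $B_\tau$ that plays the role of $(x,u)$ the color $x(\omega_\tau)$. This is a $k$-coloring of $B_\tau$. The coloring of $B_{\tau C}$ extends that of $B_\tau$,
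and for $\xi\in C$, it gives $v_{\tau,\xi}$ the color $g^d_{\sigma(\xi)}(\omega_\tau)$, which does not depend on $C$. Hence, these colorings combine to a $k$-coloring of $G$.

Finally, suppose that $\Phi$ is not satisfiable, but $G$ has a coloring $f$ by colors from $[m]$. We choose clauses $C_1$, \ldots, $C_D$ one by one.
Given $\tau=C_1\ldots C_d$ with $d<D$, assign to each variable $\xi$ the value $\delta^d(f(v_{\tau,\xi}))$, and let $C_{d+1}$ be a clause that is not satisfied by this assignment.
Then the restriction of $f$ to $B_{\tau C_{d+1}}$ does not pass $T_d$. Consequently, the restriction of $f$ to $B_{C_1\ldots C_D}$ is a coloring of $X_D\times F$ that passes none of $T_0$, \ldots, $T_{D-1}$.
This contradicts~(\ref{eq-depth}).
\end{proof}

Both our results now follow.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $F$ be a single vertex with a loop, so that $X\times F$ is isomorphic to $X$. Let $m=2k-1$ if $k\ge 5$ and $m=2k-2$ otherwise. By Corollary~\ref{cor-decode}, we can apply Theorem~\ref{thm-red}.
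\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-odd}]
By a theorem of Erd\H{o}s~\cite{erdos}, there exists a graph $F$ of girth greater than $\ell$ and chromatic number greater than $2^{2k-3}$. By Lemma~\ref{lemma-layer}, we can apply Theorem~\ref{thm-red} with $m=2k-3$.
A graph with a homomorphism to $F$ has no odd cycle of length at most $\ell$.
\end{proof}

\section{Concluding remarks}

For $k\in\{3,4\}$, we do not know whether $2k-1$ colors can be achieved in every proper minor-closed class. The assumption $k\ge 5$ is needed only for Theorem~\ref{thm-rank}.
That theorem may well hold for $k=4$, but it fails for $k=3$. Indeed, each word in $\{0,1,2\}^3$ agrees in at least two positions with one of the words $000$, $111$, $122$, $212$ and $221$,
and this gives a $5$-coloring of the third power of $K_3$ in which no color is confined to a slice. For graphs without short odd cycles, the cases of $2k-2$ and $2k-1$ colors remain open.

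The depth $D$ comes from a compactness argument. It can be found by an exhaustive search using~(\ref{eq-depth}), but we give no explicit bound on $t$.
It would be interesting to determine the smallest $t$ for which the factor two is optimal for $K_t$-minor-free graphs.

\end{document}
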